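# Periodic thermodynamics of driven fermions from arbitrary initial states

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodically driven quadratic system is expected to synchronize with the drive and to be described by a periodic Gibbs ensemble (PGE). Derivations of this ensemble have relied on an initial state that is Gaussian or whose correlations decay sufficiently fast. Here we remove both assumptions for lattice fermions. For any finite system, drive and initial state, we bound the temporal fluctuations of every even correlation function by one-particle quantities alone. The bound is sharp up to a constant, and the synchronized state is the PGE exactly when the conserved quantities self-average. For infinite homogeneous lattices, we prove that every spatially ergodic state converges to its PGE if and only if the Floquet bands obey a non-resonance condition. We verify this condition for hard-core bosons in a driven superlattice.

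---

Isolated integrable systems are expected to relax to the state of largest entropy compatible with their conservation laws [1]. Lazarides, Das and Moessner [2] extended this principle to periodically driven quadratic Hamiltonians by introducing the PGE. Beyond bilinear observables, their argument takes a Gaussian initial state and assumes that the two-point functions converge. For synchronization it appeals to general equilibration bounds [3]. These require few coincidences among many-body gaps, whereas in a system of $M$ free modes the same gap occurs at least $2^{M-2}$ times.

The approach of free fermions to a Gaussian state has a long history. Lanford and Robinson [4] proved it for square-integrable connected correlations. Haag, Kadison and Kastler [5] proved it for a class of primary states of the continuum gas with correlations decaying as $(\log r)^{-1-a}$; see also [6]. Gluza and co-workers [7] obtained relaxation rates from exponential clustering. Murthy and Srednicki [8] gave a non-rigorous treatment that includes driving and assumes a summable power law.

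For finite systems, one-body observables are known to equilibrate from any state [9,10]. Reference [10] also treats the infinite-time fluctuations of their products in models with single-particle quantum chaos. Hara and Koike [11] proved that the coarse-grained density equilibrates on the ballistic time scale, and sharp eigenstate bounds for it were found in [12]. Shiraishi [13] treated all observables on large subsystems of an XX chain, starting from occupation-number states, which are Gaussian.

Here we treat correlation functions of every order and initial states of every kind. In finite systems we obtain an explicit bound for any time window, with no assumption on many-body resonances. In infinite homogeneous systems we obtain convergence without time averaging and without any decay of correlations. Both results come from controlling an odd operator by its anticommutators. That device goes back to Bell and was recently used by Christiansen [14]; a related argument in field theory is due to Powers [15]. All proofs are in the Supplementary Material.

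*Synchronization—* Consider $M$ fermionic orbitals with

$$H(t)=\sum_{i,j}\left[a_i^\dagger\mathcal M_{ij}(t)a_j+a_i^\dagger\mathcal N_{ij}(t)a_j^\dagger+\text{h.c.}\right],\tag{1}$$

where the coefficients are piecewise continuous and have period $T$. The system consists of $L^d$ identical cells of $s$ orbitals on a torus. The choice $L=1$ is allowed and imposes no symmetry, so traps and disorder are included.

For $z=(n,x)$, let $B(z)$ be the operator $B$ evolved through $n$ periods and translated by $x$ cells. The Floquet modes $c_p$, with $p=\pm1,\dots,\pm M$ and $c_{-p}=c_p^\dagger$, obey

$$\{c_p^\dagger,c_q\}=\delta_{pq},\qquad c_p(z)=e^{-i\xi_p\cdot z}c_p .$$

Here $\xi_p=(\theta_p,k_p)=-\xi_{-p}$ collects quasienergy and momentum, modulo $2\pi$. Every even observable is a linear combination of products

$$A=\psi_1\cdots\psi_{2m},\qquad \psi_j=\sum_pf_j(p)c_p,\qquad \sum_p|f_j(p)|^2\le1 .\tag{2}$$

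As in [2], a measurement at time $nT+\epsilon$ amounts to first evolving each $\psi_j$ through the time $\epsilon$. This preserves the form (2), so our results hold at every phase of the drive.

A *window* is the set of $\xi$ with one given momentum and with quasienergy in a closed arc of length $2\pi/N$. Three one-particle quantities enter:

- $w=\max_{j,p}|f_j(p)|^2$ is the largest weight of a field on a single mode.
- $\nu$ is the largest number of modes sharing one value of $\xi_p$.
- $D_N$ is the largest number of ordered pairs $(p,q)$ for which $\xi_p-\xi_q$ is nonzero and lies in one window. If this is smaller than $\nu$, we set $D_N=\nu$.

For large $N$, $D_N$ reduces to the degeneracy $D_\infty$ of the nonzero one-particle gaps.

The average of $\psi_i\psi_j$ over all times and translations is the conserved operator

$$Q_{ij}=\sum_{\xi_p+\xi_q=0}f_i(p)f_j(q)\,c_pc_q,\qquad\|Q_{ij}\|\le1 .$$

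Inserting these operators into Wick's formula defines the ordered Pfaffian

$$\operatorname{Pf}Q=\sum_{j=2}^{2m}(-1)^jQ_{1j}\operatorname{Pf}Q^{(j)} ,$$

where $Q^{(j)}$ omits the indices $1$ and $j$, and the empty Pfaffian is $1$. We write $\langle\cdot\rangle$ for the initial state. The symbol $\mathbb E$ denotes the average over any $N$ consecutive periods and all $L^d$ translations.

**Theorem 1.** For every drive (1), every initial state and every $N$,

$$\Big(\mathbb E\,\big|\langle A(z)\rangle-\langle\operatorname{Pf}Q\rangle\big|^2\Big)^{1/2}\le C_m\,\nu^2\sqrt{wD_N},\qquad C_m=2(2m)^{m+1}.\tag{3}$$

The right-hand side does not depend on the state. It involves only pairs of modes, however large $m$ is. Suppose, for example, that $L=1$ and the only coinciding gaps are those forced by $(p,q)\leftrightarrow(-q,-p)$. Then $D_\infty\le2$, and for uniformly extended modes all local fluctuations are $O(M^{-1/2})$. The dependence $\sqrt{wD_\infty}$ is attained up to a constant factor.

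*Construction of the periodic ensemble—* The PGE is the Gaussian state with $\langle\psi_i\psi_j\rangle_{\rm PGE}=\langle Q_{ij}\rangle$ for all fields. For $\nu=1$ it is the state $\mathcal Z^{-1}\exp(-\sum_{p>0}\lambda_pc_p^\dagger c_p)$ of [2]. For $\nu>1$ it also retains the conserved bilinears connecting degenerate modes.

Some condition on the state is needed for the PGE to apply. Under a number-conserving drive, an equal mixture of the empty and filled lattices keeps $\langle n_in_j\rangle=1/2$, while its PGE gives $1/4$. To identify the condition, put $\delta Q=Q-\langle Q\rangle$ and

$$\sigma^2=\max_{i<j}\max\left\{\langle\delta Q_{ij}^\dagger\delta Q_{ij}\rangle,\ \langle\delta Q_{ij}\delta Q_{ij}^\dagger\rangle\right\}.$$

**Theorem 2.** For every drive, initial state and $N$,

$$\Big(\mathbb E\,\big|\langle A(z)\rangle-\langle A\rangle_{\rm PGE}\big|^2\Big)^{1/2}\le C_m\left(\nu^2\sqrt{wD_N}+\sigma^2\right).\tag{4}$$

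Conversely, consider the four-point functions $B^\dagger B(z')$, where $B$ is some $\psi_i\psi_j$ or its adjoint. The supremum over $B$ and $z'$ of the distance between their infinite-time and translation average and their PGE value is at least $\sigma^2-2\nu w$.

Thus, when the right-hand side of (3) tends to zero, the PGE holds for all correlation functions, including unequal-time ones, if and only if $\sigma\to0$. The four-point function of the initial state decides the matter at every order.

The criterion is easy to test. Let $\phi_\alpha$ run over the $a_i$ and $a_i^\dagger$, and let $\chi$ be the largest eigenvalue of the covariance matrix of the bilinears $\phi_\alpha\phi_\beta$. Then

$$\sigma^2\le\nu w\chi .\tag{5}$$

Gaussian states have $\chi\le2$, and $\chi$ is bounded whenever the connected four-point function is uniformly summable. For $\nu w=O(1/M)$, a nonvanishing $\sigma$ requires $\chi$ of order $M$, that is, long-range order of a bilinear.

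*Infinite systems—* We now take $L\to\infty$ first, with couplings of finite range. One period acts on the fields of momentum $k$ by a $2s\times2s$ unitary matrix $u(k)$. We call the drive **non-resonant** if, for each $(\Omega,\kappa)\neq(0,0)$ modulo $2\pi$, there is at least one $k$ at which $u(k+\kappa)$ and $e^{i\Omega}u(k)$ have no common eigenvalue. In words, no band is a nontrivially shifted copy of itself or of another band. Degenerate bands and band crossings are allowed.

A translation-invariant state is *ergodic* if spatial averages of local observables have vanishing variance. Its PGE is the Gaussian state obtained by deleting the interband terms of its two-point function.

**Theorem 3.** The following are equivalent.

1. The drive is non-resonant.
2. For every ergodic state and every local $A$, $\displaystyle\lim_{n\to\infty}\langle A(n,0)\rangle=\langle A\rangle_{\rm PGE}$.

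For such a drive, every translation-invariant state converges to the mixture of the PGEs of its ergodic components. The limit is its own PGE if and only if almost all components have the same PGE.

Statement 2 covers every translation-invariant pure state. It also covers critical states with arbitrarily slow decay of correlations, and incommensurate density waves whose correlations do not decay at all.

*Application to finite lattices—* The same condition controls the quantities in (4).

**Theorem 4.** Let the drive be of finite range and non-resonant. Let each $\psi_j$ be a fixed field in a single cell, taken at any phase $\epsilon$. Then:

1. $\nu\le2s$ and $wD_\infty\le C/L$, where $C$ depends only on the drive.
2. $wD_N\to0$ whenever $L\to\infty$ and $N/L\to\infty$.
3. $\sigma\to0$ along any sequence of states in which spatial averages of finite-range bilinears have vanishing variance.

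Every initial state therefore synchronizes, at most sites and times, on the ballistic scale. This extends the time scale of [11] from the density to all local even observables. It cannot be shortened, since a domain wall needs a time of order $L$ to spread.

As an example, take the hard-core bosons of [2] without the trap,

$$H_b(t)=-\tfrac12J(t)\sum_i\big(b_i^\dagger b_{i+1}+\text{h.c.}\big)+\Delta(t)\sum_i(-1)^ib_i^\dagger b_i .\tag{6}$$

We prove that, with a two-site cell, this drive is non-resonant for every period and every $\Delta(t)$, provided $\inf_tJ(t)>0$. Hence each $\langle b_i^\dagger b_j\rangle$ converges to its PGE value from every ergodic state of the infinite chain. On a ring with fixed particle number, its long-time root-mean-square deviation from the PGE is $O(L^{-1/2}+\sigma^2)$ at fixed $i-j$, for every initial state.

*Experiments—* An optical-lattice realization of this driving was proposed in [2]. The results above allow the gas to be prepared with arbitrary interactions, provided the subsequent evolution is governed by (6). What must be controlled is the shot-to-shot variance of the conserved densities.

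*Conclusions and outlook—* For driven free fermions, synchronization of all correlation functions follows from properties of the one-particle problem. The initial state affects the validity of the PGE only through the variance of the conserved quantities.

Several questions remain open. The constant $C_m$ grows quickly, so we control observables of fixed order and not the growing subsystems of [13]. Theorem 3 gives no rate, unlike the results of [7] under exponential clustering. Theorems 1 and 2 hold in a trap, but we have not estimated $w$ and $D_N$ there. Finally, the proofs use anticommutation and do not cover canonical bosons.

---

# Supplementary Material

## I. Synchronization

### Three lemmas

Define $\partial_qX=[c_q^\dagger,X]$ for even $X$ and $\partial_qX=\{c_q^\dagger,X\}$ for odd $X$. These maps anticommute with one another, obey the graded Leibniz rule, and satisfy $\partial_qc_p=\delta_{pq}$. For a set $S$ of modes, let $\partial_S$ be the product of the $\partial_q$, $q\in S$, in a fixed order.

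**Lemma 1.** For every odd operator $Z$,

$$Z^\dagger Z+ZZ^\dagger=\sum_{S\ne\emptyset}(-1)^{|S|+1}(\partial_SZ)^\dagger\partial_SZ .\tag{S1}$$

In particular, $\|Z\Psi\|^2\le\sum_{|S|\text{ odd}}\|\partial_SZ\Psi\|^2$ for every vector $\Psi$.

*Proof.* The sum over $|S|=\ell$ equals $1/\ell!$ times the sum over ordered $\ell$-tuples. It is therefore unchanged by a unitary change of basis of the $2M$ fields. Use the basis $\Gamma_a/\sqrt2$, where the $\Gamma_a$ are Majorana operators with $\Gamma_a^2=1$.

For a monomial $\Gamma_I$, we have $\partial_S\Gamma_I=2^{|S|/2}\Gamma_S\Gamma_I$ if $S\subset I$, and zero otherwise. For odd $|I|$ and $|J|$ this gives

$$\sum_S(-1)^{|S|}(\partial_S\Gamma_I)^\dagger\partial_S\Gamma_J=\sum_{S\subset I\cap J}(-2)^{|S|}\,\Gamma_I^\dagger\Gamma_J=(-1)^{|I\cap J|}\Gamma_I^\dagger\Gamma_J=-\Gamma_J\Gamma_I^\dagger .$$

Expand $Z$ in monomials and separate the term $S=\emptyset$. ∎

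**Lemma 2.** Let $Y$ be odd, let $\mathcal C$ be a set of at most $\nu$ modes, and put $Z=Y-\sum_{q\in\mathcal C}c_q\partial_qY$. Then

$$\|Z\Psi\|^2\le2\nu^3\,{\sum_S}'\,\|\partial_SY\Psi\|^2 ,$$

where the prime omits the empty set and the singletons in $\mathcal C$.

*Proof.* Let $t=|S\cap\mathcal C|$. Repeated use of $\partial_p(c_qX)=\delta_{pq}X-c_q\partial_pX$ gives

$$\partial_SZ=(1-t)\,\partial_SY-\sum_{q\in\mathcal C\setminus S}c_q\,\partial_q\partial_SY .$$

The squares of the numerical coefficients sum to at most $(1-t)^2+\nu-t\le2\nu^2$, and $\|c_q\|=1$. Apply the Cauchy–Schwarz inequality and sum over odd $S$ using Lemma 1. Each odd set occurs at most once on the right, and each nonempty even set at most $\nu$ times. Singletons in $\mathcal C$ have coefficient $1-t=0$ and do not occur. ∎

**Lemma 3.** Let $\{\zeta_a\}$ be a family of frequencies with at most $K$ members in any window, whose momenta differ by elements of $(2\pi/L)\mathbb Z^d$. For any vector-valued function $v(z)$,

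$$\sum_a\big\|\mathbb E\,e^{-i\zeta_a\cdot z}v(z)\big\|^2\le4K\,\mathbb E\|v(z)\|^2 .$$

*Proof.* Parseval's identity in $x$ reduces the claim to a single momentum. Each quasienergy has at most $2K-2$ others within distance $2\pi/N$. The family therefore splits greedily into at most $2K$ subfamilies with spacing at least $2\pi/N$.

The large sieve inequality [16] states that $\sum_a|\sum_{n=1}^Nv_ne^{-in\theta_a}|^2\le(N+\delta^{-1})\sum_n|v_n|^2$ when the $\theta_a$ are $2\pi\delta$-separated modulo $2\pi$. Apply it componentwise to each subfamily, with $\delta=1/N$. ∎

### Proof of Theorem 1

Write $D=D_N$. Fix a function $g$ with $\mathbb E|g|^2\le1$, and put $[B]_g=\mathbb E\,g(z)B(z)$. We prove the operator-norm bound

$$\big\|[A]_g-(\mathbb Eg)\operatorname{Pf}Q\big\|\le C_m\nu^2\sqrt{wD}.\tag{S2}$$

Equation (3) follows by taking $g$ proportional to the complex conjugate of $\langle A(z)\rangle-\langle\operatorname{Pf}Q\rangle$.

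*Step 1: separating the contractions.* Let $R=\psi_2\cdots\psi_{2m}$. For a tuple $\mathbf j$ of distinct indices, let $R_{\mathbf j}$ be $R$ with those factors deleted. All these operators have norm at most 1, because $\|\psi_j\|^2\le\{\psi_j^\dagger,\psi_j\}\le1$. Expanding $\psi_1$ gives

$$[A]_g=\sum_pf_1(p)\,c_pY_p,\qquad Y_p=\mathbb E\,g(z)e^{-i\xi_p\cdot z}R(z).$$

With $\hat R_{\mathbf j}(\xi)=\mathbb E\,g(z)e^{-i\xi\cdot z}R_{\mathbf j}(z)$, the Leibniz rule yields

$$\partial_{q_1}\cdots\partial_{q_\ell}Y_p=\sum_{\mathbf j}\pm f_{j_1}(q_1)\cdots f_{j_\ell}(q_\ell)\,\hat R_{\mathbf j}(\xi_p+\xi_{q_1}+\dots+\xi_{q_\ell}).\tag{S3}$$

This sum has $n_\ell=(2m-1)!/(2m-1-\ell)!$ terms, and it vanishes for $\ell\ge2m$. For $\ell=1$ the sign is $(-1)^j$.

Let $\mathcal C_p=\{q:\xi_p+\xi_q=0\}$ and $Z_p=Y_p-\sum_{q\in\mathcal C_p}c_q\partial_qY_p$. For $q\in\mathcal C_p$, Eq. (S3) reads $\partial_qY_p=\sum_j(-1)^jf_j(q)[R_j]_g$. Hence

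$$[A]_g=\sum_{j=2}^{2m}(-1)^jQ_{1j}[R_j]_g+\sum_pf_1(p)\,c_pZ_p .\tag{S4}$$

Acting on a unit vector $\Psi$, the last term has norm at most $\big(\sum_p\|Z_p\Psi\|^2\big)^{1/2}$.

*Step 2: bounding the remainder.* Fix $\mathbf j$ and set $\Lambda(\xi)=\|\hat R_{\mathbf j}(\xi)\Psi\|^2$. A window contains at most $D+\nu\le2D$ of the $\xi_q$, as one sees by subtracting the frequency of a fixed mode. Lemma 3 therefore gives, for any shift $\eta$,

$$\sum_{\xi_p+\xi_q\ne0}\Lambda(\xi_p+\xi_q+\eta)\le4D,\qquad\sum_q\Lambda(\xi_q+\eta)\le8D .\tag{S5}$$

Consider the sum

$$\sum_{p,q_1,\dots,q_\ell}|f_{j_1}(q_1)|^2\cdots|f_{j_\ell}(q_\ell)|^2\,\Lambda(\xi_p+\xi_{q_1}+\dots+\xi_{q_\ell}),$$

omitting the terms with $q_1\in\mathcal C_p$ when $\ell=1$. It has two parts.

- For $q_1\notin\mathcal C_p$, bound $|f_{j_1}(q_1)|^2$ by $w$ and sum over $(p,q_1)$ with the first inequality in (S5). The remaining weights sum to at most 1. This part is at most $4wD$.
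- For $q_1\in\mathcal C_p$ and $\ell\ge2$, the argument of $\Lambda$ does not depend on $(p,q_1)$, and summing over that pair gives a factor of at most $\nu$. Bound $|f_{j_2}(q_2)|^2$ by $w$ and sum over $q_2$ with the second inequality. This part is at most $8\nu wD$.

The total is at most $12\nu wD$. Now use Lemma 2, and apply the Cauchy–Schwarz inequality to (S3). Since $n_\ell^2/\ell!\le\binom{2m-1}{\ell}(2m-1)^\ell$,

$$\sum_p\|Z_p\Psi\|^2\le24\nu^4wD\sum_{\ell=1}^{2m-1}\frac{n_\ell^2}{\ell!}\le24\nu^4wD\,(2m)^{2m-1}=:\varepsilon_m^2 .$$

*Step 3: induction.* Let $E_m$ be the supremum of the left side of (S2) over products of $2m$ fields with weights at most $w$, so that $E_0=0$. Equation (S4) and $\|Q_{1j}\|\le1$ give

$$E_m\le\varepsilon_m+(2m-1)E_{m-1}.$$

Because $(2m-1)\varepsilon_{m-1}\le\varepsilon_m$ for $m\ge2$, it follows that $E_m\le m\varepsilon_m=\sqrt6\,(2m)^{m+1/2}\nu^2\sqrt{wD}$. This proves (S2). ∎

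### Sharpness

Take $L=1$, $r\ge2$ and $M$ divisible by $2r$. Choose quasienergies $\theta_{2l-1}=\varphi_l$ and $\theta_{2l}=\varphi_l+\delta_{\lceil l/r\rceil}$, with the $\varphi_l$, the $\delta_a$ and $2\pi$ rationally independent. Each gap $\pm\delta_a$ occurs $2r$ times and every other gap at most four times. Thus $\nu=1$ and $D_\infty=2r$.

Let $A=\psi^\dagger\psi$ with $\psi=M^{-1/2}\sum_{p>0}c_p$, so that $w=1/M$. In the state $\prod_l2^{-1/2}(c_{2l-1}^\dagger+c_{2l}^\dagger)|0\rangle$,

$$\langle A(n)\rangle=\frac12+\frac rM\sum_{a=1}^{M/2r}\cos n\delta_a .$$

Its temporal variance is $r/4M=wD_\infty/8$.

## II. Proof of the criterion for the PGE

*Equation (4).* By Wick's theorem, $\langle A\rangle_{\rm PGE}=\operatorname{Pf}\langle Q\rangle$. Each of the $(2m-1)!!$ terms of $\operatorname{Pf}Q$ is a product of $m$ operators $\langle Q\rangle+\delta Q$. Expand such a product. Terms with a single $\delta Q$ have zero expectation.

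Group the terms with two or more factors $\delta Q$ by the positions of the first and the last. Each group has the form $\delta Q\,X\,\delta Q'$ with $\|X\|\le1$, so its expectation is at most $\sigma^2$ in modulus. Hence

$$\big|\langle\operatorname{Pf}Q\rangle-\operatorname{Pf}\langle Q\rangle\big|\le(2m-1)!!\binom m2\sigma^2\le C_m\sigma^2 .$$

Together with Theorem 1, this proves (4).

*Equation (5).* The coefficient matrix of $Q_{ij}$, and that of its adjoint, has squared Hilbert–Schmidt norm

$$\sum_p|f_i(p)|^2\sum_{q\in\mathcal C_p}|f_j(q)|^2\le\nu w .$$

This norm is the same in the basis $\phi_\alpha$, which gives (5).

The covariance matrix of the bilinears is the connected four-point function plus two Wick terms. Up to sign and an exchange of indices, each Wick term is the tensor square of the matrix $\langle\phi_\alpha^\dagger\phi_\beta\rangle$, whose norm is at most 1. So $\chi$ is at most 2 plus the largest absolute row sum of the connected four-point function.

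*The converse.* Choose $B$ so that its average $Q$ satisfies $\langle\delta Q^\dagger\delta Q\rangle=\sigma^2$. Averaging $B^\dagger B(z')$ over $z'$ gives $B^\dagger Q$, and a further average over time and translations gives $Q^\dagger Q$. The PGE is invariant and has the same mean of $Q$ as the initial state. The discrepancy between the two, averaged over $z'$, is therefore

$$\langle Q^\dagger Q\rangle-\langle Q^\dagger Q\rangle_{\rm PGE}=\sigma^2-\langle\delta Q^\dagger\delta Q\rangle_{\rm PGE}\ge\sigma^2-2\nu w .$$

The last step applies (5) to the PGE. This completes the proof of Theorem 2. ∎

## III. Infinite systems

### Dephasing

The matrix $u(k)$ is real analytic. Outside a closed null set $\mathcal E$, its distinct eigenvalues $e^{-i\theta_\mu(k)}$ and its eigenprojections $\Pi_\mu(k)$ are locally analytic. Non-resonance says that the analytic function

$$\Phi(k;\Omega,\kappa)=\det\big[u(k+\kappa)\otimes1-e^{i\Omega}\,1\otimes u(k)\big]$$

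does not vanish identically in $k$ for any $(\Omega,\kappa)\ne0$. Its zeros then form a null set.

It follows that $\theta_{\mu'}(k+\kappa)-\theta_\mu(k)$ is constant on no ball, unless $\kappa=0$ and $\mu=\mu'$. Its gradient is then nonzero almost everywhere, so it maps Lebesgue measure to an absolutely continuous measure. For bounded measurable matrices $F_1,F_2$, the Riemann–Lebesgue lemma gives

$$\int dk\,\operatorname{tr}\big[F_1u(k+\kappa)^nF_2u(k)^{-n}\big]\longrightarrow\begin{cases}0,&\kappa\ne0,\\ \int dk\sum_\mu\operatorname{tr}[F_1\Pi_\mu F_2\Pi_\mu],&\kappa=0.\end{cases}\tag{S6}$$

A translation-invariant two-point function is a bounded matrix function of $k$. The case $\kappa=0$ therefore shows that it converges to its PGE value.

Choose Hermitian fields with $\{\gamma_{x\alpha},\gamma_{y\beta}\}=\delta_{xy}\delta_{\alpha\beta}$. In this basis the evolution is real, so $u(-k)=\overline{u(k)}$. For finitely supported $\psi_j$, write

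$$\psi_j(n,0)=\sum_{x,\alpha}G^j_n(x,\alpha)\gamma_{x\alpha},\qquad\sum_{x,\alpha}|G^j_n(x,\alpha)|^2\le1 .$$

For fixed $j,y,\alpha,\beta$, put $v_n(x)=G^1_n(-x,\alpha)\,G^j_n(y-x,\beta)$. Its Fourier transform is an integral of the form (S6), so

$$\sum_x|v_n(x)|\le1,\qquad\hat v_n(\kappa)\to0\quad\text{for every }\kappa\ne0 .\tag{S7}$$

The same holds for $|G^j_n(x,\alpha)|^2$ in place of $v_n$. Fourier inversion and dominated convergence then give

$$\sup_{x,\alpha}|G_n^j(x,\alpha)|\to0 .\tag{S8}$$

### Emergence of Wick's theorem

Distant translates of an odd local operator $B$ anticommute with $B^\dagger$. Using $\|X\|^2\le\|\{X^\dagger,X\}\|$, we obtain

$$\Big\|\sum_xh(x)B(n,x)\Big\|\le C\,\|B\|\,\|h\|_2 ,\tag{S9}$$

with $C$ depending only on the support of $B$. Taking $h$ to be a spatial average shows that odd operators have zero expectation in translation-invariant states.

Let the state be ergodic. We work in its GNS representation, with cyclic vector $\Psi$ and translations $e^{iP\cdot x}$. Ergodicity means that $\Psi$ spans the eigenspace $P=0$.

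With $R$ and $R_j$ as in Section I, define

$$r_{jn}=\langle R_j(n,0)\rangle,\qquad R_n'=R-\sum_{j=2}^{2m}(-1)^jr_{jn}\psi_j,\qquad Z_{n\alpha}=\sum_xG^1_n(-x,\alpha)\,R'_n(n,x).$$

Translation invariance expresses the error in Wick's recursion as

$$\langle A(n,0)\rangle-\sum_j(-1)^j\langle(\psi_1\psi_j)(n,0)\rangle\,r_{jn}=\sum_\alpha\langle\gamma_{0\alpha}Z_{n\alpha}\rangle .\tag{S10}$$

By (S9), the odd operators $Z_{n\alpha}$ are bounded uniformly in $n$. We show that they tend to zero weakly.

Their anticommutators with the fields are

$$\{\gamma_{y\beta},Z_{n\alpha}\}=\sum_j(-1)^jX_{jn},\qquad X_{jn}=\sum_xv_n(x)\,[R_j(n,x)-r_{jn}] .$$

We have $X_{jn}\Psi=\hat v_n(P)\Psi_n$, where $\Psi_n=[R_j(n,0)-r_{jn}]\Psi$ is bounded and orthogonal to $\Psi$. By (S7), ergodicity and dominated convergence, $\hat v_n(P)^\dagger\to0$ strongly on the orthogonal complement of $\Psi$. Hence $X_{jn}\Psi\to0$ weakly.

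By (S8) and $\sum_x|v_n(x)|\le1$, we also have $\|[X_{jn},B]\|\to0$ for every local $B$. Thus $X_{jn}B\Psi\to0$ weakly. The vectors $B\Psi$ are dense and $\|X_{jn}\|\le2$, so $X_{jn}\to0$ in the weak operator topology.

Let $Z$ be any weak limit point of $Z_{n\alpha}$. We have shown that $Z$ anticommutes with every $\gamma_{y\beta}$. It therefore anticommutes with every odd quasilocal operator, and in particular with each $Z_{n\alpha}^\dagger$. Passing to the weak limit once more gives $Z^\dagger Z+ZZ^\dagger=0$, so $Z=0$.

The right side of (S10) thus tends to zero. The two-point functions converge to their PGE values, so induction on $m$ proves that statement 1 of Theorem 3 implies statement 2. Norm approximation extends the result to quasilocal observables, and hence to all phases $\epsilon$.

### General homogeneous states

The ergodic states are the extreme translation-invariant states, and every translation-invariant state is an integral over them [17]. Dominated convergence gives the limit stated in Theorem 3.

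A translation-invariant Gaussian state clusters, by the Riemann–Lebesgue lemma, and is therefore extreme. It can equal a mixture of PGEs only if almost all of them coincide with it. Conversely, if almost all components share one PGE, linearity of the two-point function shows that this is the PGE of the whole state.

### Necessity of non-resonance

Suppose the drive is resonant at $(\Omega,\kappa)\ne0$. By analyticity, two bands satisfy $e^{-i\theta_{\mu'}(k+\kappa)}=e^{i\Omega}e^{-i\theta_\mu(k)}$ on some ball $\mathcal B$. Shrink $\mathcal B$ until it is disjoint from $-\mathcal B-\kappa$.

Let $K$ be a partial isometry on the one-particle space that takes a Bloch vector of band $\mu$ at each $k\in\mathcal B$ to one of band $\mu'$ at $k+\kappa$. Its transpose in the basis $\gamma$ acts on momenta in $-\mathcal B-\kappa$. Hence $W=K-K^{T}$ is nonzero, and $\|W\|\le2$. Choose the phase of $K$ so that one entry $W_{a_0b_0}$ is positive. Define Gaussian states by

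$$\langle\gamma_a\gamma_b\rangle_\varphi=\tfrac12\delta_{ab}+\tfrac i4\operatorname{Re}\big(e^{i\varphi}W_{ab}\big).$$

Up to sign conventions, one period shifts $\varphi$ by $\Omega$ and a translation shifts it by $\kappa\cdot x$.

Let $\omega$ be the uniform average of these states over the closed subgroup of the circle generated by the phases $\kappa\cdot x$. The entries of $W$ decay with distance, so the states $\langle\cdot\rangle_\varphi$ cluster uniformly in $\varphi$. Since $\kappa\cdot x$ equidistributes in the subgroup, $\omega$ is ergodic.

Along a sequence of times with $n\Omega\to0$ modulo $2\pi$, the evolved state returns to $\omega$. So $\omega$ is its only possible limit. There are two cases.

- If $\kappa=0$, then $\Omega\ne0$ and $\langle\gamma_{a_0}\gamma_{b_0}\rangle$ oscillates as $\cos n\Omega$. There is no limit.
- If $\kappa\ne0$, the connected correlation of $i\gamma_{a_0}\gamma_{b_0}$ with its translate has a positive limit along any sequence $x\to\infty$ with $\kappa\cdot x\to0$ modulo $2\pi$. So $\omega$ does not cluster and is not Gaussian.

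In either case statement 2 fails. This completes the proof of Theorem 3. ∎

## IV. Counting gaps on a finite lattice

There are $2s$ modes at each momentum, so $\nu\le2s$. A field in a single cell has weight at most $L^{-d}$ at each momentum, and the evolution preserves these weights. Thus $w\le L^{-d}$.

*Statement 1.* A pair with a given nonzero difference requires a zero of the corresponding $\Phi$ on the momentum grid. Each zero accounts for at most $4s^2$ pairs.

We use the uniform finiteness theorem for analytic families [18]: for a real-analytic function on the product of a circle and a compact torus of parameters, there is an $n_0$ such that, at each parameter value, the function either vanishes on the whole circle or has at most $n_0$ zeros. Apply this to $|\Phi|^2$ in each component of $k$, with the other components and $(\Omega,\kappa)$ as parameters.

If $\Phi\not\equiv0$, it vanishes identically on at most $n_0$ slices $k_d=\text{const}$. Induction on $d$ for the remaining slices bounds its number of grid zeros by $dn_0L^{d-1}$. Hence $D_\infty\le CL^{d-1}$.

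*Statement 2.* Take any sequence of windows with centres $(\Omega_L,\kappa_L)$. Call a momentum *contributing* if it equals $k_q$ for a pair $(p,q)$ counted in the window. The limit points of contributing momenta form a closed set. It suffices to show that every subsequence has a further subsequence for which this set is null, since the contributing fraction of the grid then tends to zero.

We may assume that the centres converge. If their limit is nonzero, the limit points lie in the zero set of some $\Phi\not\equiv0$, which is null.

Suppose the limit is zero, and let $k\notin\mathcal E$ be a limit point. For large $L$, a contributing pair near $k$ lies in a single band $\mu$. Its difference is nonzero, so $\kappa_L\ne0$ and $|\kappa_L|\ge2\pi/L$. Moreover,

$$|\theta_\mu(k_L+\kappa_L)-\theta_\mu(k_L)-\Omega_L|\le\pi/N .$$

Pass to a subsequence with $\kappa_L/|\kappa_L|\to e$ and $\Omega_L/|\kappa_L|\to c\in[-\infty,\infty]$. Dividing by $|\kappa_L|$ and using $N/L\to\infty$, we find that every limit point outside $\mathcal E$ obeys $e\cdot\nabla\theta_\mu(k)=c$ for some $\mu$.

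If this held on a set of positive measure, it would hold on a ball. Then $\theta_\mu(k+te)-\theta_\mu(k)=ct$ for small $t$, which is a resonance. So the set is null, and $D_N=o(L^d)$.

*Statement 3.* In terms of the Fourier transformed fields,

$$Q_{ij}=L^{-d}\sum_{k,\alpha,\beta}F_{\alpha\beta}(k)\,\gamma_{k\alpha}\gamma_{-k\beta},$$

where $F$ is independent of $L$, bounded, and continuous outside $\mathcal E$. Replace $F$ by a trigonometric polynomial $\tilde F$. The result is the spatial average of a finite-range bilinear. Its distance from $Q_{ij}$ in norm is at most $L^{-d}\sum_{k,\alpha,\beta}|F_{\alpha\beta}-\tilde F_{\alpha\beta}|$. This Riemann sum tends to the $L^1$ distance between $F$ and $\tilde F$, which can be made arbitrarily small. Hence $\sigma\to0$, and Theorem 4 is proved. ∎

## V. Example Hamiltonian

The Jordan–Wigner transformation maps (6) to the form (1). It maps $b_i^\dagger b_j$ to a finite sum of even products of fields on the sites from $i$ to $j$. On a ring with fixed particle number the fermions are periodic or antiperiodic. The latter case shifts the momentum grid by $\pi/L$, which Lemma 3 and Section IV allow. On the infinite chain, an ergodic boson state defines an even fermion state, which is ergodic because odd averages vanish by (S9).

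With a two-site cell, the Bloch Hamiltonian is equivalent, by a time-independent unitary, to

$$h=-J(t)\,\zeta\,\sigma_x+\Delta(t)\,\sigma_z,\qquad\zeta=\cos(k/2).$$

Its one-period propagator has determinant 1. Let $\tau(k)$ be half its trace, an even entire function of $k$. For real $k$, the eigenvalues of $u(k)$ are $e^{\pm i\theta(k)}$ with $\cos\theta=\tau$. A resonance at $(\Omega,\kappa)$ would imply

$$\tau(k+\kappa)^2+\tau(k)^2-2\cos\Omega\;\tau(k+\kappa)\,\tau(k)=\sin^2\Omega\tag{S11}$$

for all real $k$, and hence for all complex $k$.

We first show that $|\tau|\to\infty$ as $\operatorname{Im}\zeta\to-\infty$. Let $\operatorname{Im}\zeta<0$, put $a=|\operatorname{Im}\zeta|\inf J-\sup|\Delta|$, and assume $a>0$. For a nonzero solution of $i\dot\phi=h\phi$, the quantity $I=\phi^\dagger\sigma_x\phi$ obeys

$$\dot I=\phi^\dagger\big(-2J\operatorname{Im}\zeta-2\Delta\sigma_y\big)\phi\ge2a\|\phi\|^2\ge2a|I| .$$

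Start from an eigenvector of the propagator whose eigenvalue satisfies $|\lambda|\ge1$. Then $I(T)=|\lambda|^2I(0)>I(0)$, which forces $I(0)>0$. Hence $|\lambda|\ge e^{aT}$ and $|\tau|\ge\sinh aT$.

Now set $k=iy$ with $y$ real. Then $\zeta$ is real, the evolution is unitary, and $|\tau(iy)|\le1$. By (S11), $\tau(\kappa+iy)$ stays bounded as $y\to\infty$. For $0<\kappa<2\pi$, however,

$$\operatorname{Im}\cos\tfrac{\kappa+iy}2=-\sin\tfrac\kappa2\,\sinh\tfrac y2\to-\infty ,$$

which is a contradiction. For $\kappa=0$, Eq. (S11) reads $2(1-\cos\Omega)\tau^2=\sin^2\Omega$. Since $\tau$ is not constant, $\Omega=0$. The drive (6) is therefore non-resonant. ∎
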